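\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{remark}{Remark}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\DeclareMathOperator{\dv}{div}

\title{\bf Loss of uniqueness in finite time for non-degenerate McKean--Vlasov stochastic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The McKean--Vlasov equation with bounded Borel time-independent kernels and a uniformly non-degenerate, law-dependent diffusion is studied. In dimension one, and for an isotropic diffusion in any dimension, the weak solution is shown to be unique on an initial time interval for every initial density in a weighted $L^2$ space. No continuity of the kernels is required. This result cannot be made global. A one-dimensional equation with zero drift and a smooth initial density is constructed whose law becomes singular at time one, after which the solution is no longer unique. The singularity is produced by an infinite cascade of Fourier modes which the law itself switches on and off.
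\end{abstract}

\section{Introduction}
This paper is about uniqueness for the stochastic McKean--Vlasov equation in $\R^d$
\begin{equation}\label{e1}
dX_t=B[X_t,\mu_t]\,dt+\Sigma[X_t,\mu_t]\,dW_t,\qquad \mu_t={\cal L}(X_t),
\end{equation}
with pairwise interaction,
\begin{equation}\label{e2}
B[x,\mu]=\int b(x,y)\,\mu(dy),\qquad \Sigma[x,\mu]=\int\sigma(x,y)\,\mu(dy).
\end{equation}
The Wiener process $W$ has dimension $d_1\ge d$. The vector $b$ and the $d\times d_1$ matrix $\sigma$ are bounded Borel functions. For some $\nu>0$,
\begin{equation}\label{nd}
\Sigma\Sigma^*[x,\mu]\ge\nu I\qquad\text{for all $x$ and all probability measures $\mu$.}
\end{equation}
Such equations go back to McKean \cite{McK} and describe large systems of weakly interacting diffusions; see \cite{Sz}. They are well posed for Lipschitz kernels. For discontinuous kernels one hopes that a non-degenerate noise can replace regularity, as it does for It\^o equations \cite{Kry}.

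Mishura and Veretennikov \cite{MV} showed that this is so for existence: under \eqref{nd} a weak solution exists for Borel kernels, which may also depend on time and grow linearly in $x$. They proved uniqueness for a Borel drift, but only when $\sigma$ does not depend on $y$. We ask whether their solution is unique when the diffusion does depend on the law. For $d\ge3$ uniqueness may fail for a reason unrelated to the interaction, by Nadirashvili's example \cite{Nad}. For $d=1$ there is no such reason, since every It\^o equation with bounded Borel coefficients and a uniformly non-degenerate diffusion is weakly unique \cite[Exercise 7.3.3]{SV}.

As for later work, the uniqueness theorems for a law-dependent diffusion in \cite{CF,Huang,Zhao} assume regularity in $x$, together with H\"older-type or Wasserstein-type regularity in the measure. An analytic approach is developed in \cite{MRS}. Counterexamples are known for equations without noise \cite{Sch} and, recently, for H\"older diffusion coefficients \cite{BNP}. The examples known to us in which the noise coefficient is Lipschitz in total variation start from a point mass and branch at once; see \cite{DH,Huang} and the references there. They leave open the possibility that non-uniqueness is only an effect of singular initial data. Indeed, the noise spreads the law out, and integration against a spread-out law smooths the kernel.

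Our goal is to show that this expectation is correct for a short time and false in general. Theorem \ref{thm2} gives uniqueness up to the first singularity of the density, with no continuity of $b$ or $\sigma$ in either variable. Theorem \ref{thm1}, the main result, shows that a singularity can form in finite time and that uniqueness is then lost. This happens for $d=1$ and $b=0$, with a time-independent kernel and a smooth initial density. To our knowledge, it is the first example of either phenomenon for \eqref{e1}--\eqref{nd} in dimension one with smooth data. Thus the hypotheses of the existence theorem of \cite{MV} do not imply uniqueness even where the linear theory presents no obstacle.

The singularity is of the type found by Fabes and Kenig \cite{FK} for linear equations with a prescribed time-dependent coefficient. If the coefficient oscillates at frequency $2^j$ at a time of order $4^{-j}$ before a given moment, it leaves a trace on the law which has no time to diffuse away. In our case nothing may be prescribed: one bounded time-independent kernel has to operate infinitely many frequencies. The obstacle is the compactness of the integral operator \eqref{e2}, which is also the reason why Theorem \ref{thm2} holds. We overcome it in three ways.

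First, once the cascade has started, a single sample from $\mu_t$ reveals the current scale up to an error of order one. Distant scales can therefore be served by different values of $y$. Second, $\Sigma\Sigma^*$ is quadratic in the law, so that fast auxiliary modes can evaluate polynomials of slow ones. The idea of programming a quadratic cascade is borrowed from Tao \cite{Tao}. Third, the kernel is fitted to the solution by a fixed point argument, so that the cascade need not be stable. Fitting coefficients to a chosen solution is familiar from counterexamples for parabolic systems; see \cite{Moo}.

The paper is organized as follows. Section \ref{s2} contains the counterexample. Its linear estimates are collected in Proposition \ref{pro}, and the kernel is built afterwards. Section \ref{s3} is devoted to uniqueness before a singularity. The Appendix contains an $L^2$ estimate for linear equations and two classical existence results.

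\section{Singularity formation and non-uniqueness}\label{s2}
\subsection{Main result}
\begin{Definition}
A weak solution on $[0,T]$ is a pair $(X,W)$ on some filtered probability space such that $W$ is a Wiener process for the filtration, $X$ is continuous and adapted, and \eqref{e1} holds. The solution is weakly unique on $[0,T]$ if all weak solutions with the given initial law have the same law in $C([0,T];\R^d)$.
\end{Definition}

\begin{theorem}\label{thm1}
Let $d=1$ and $b=0$. There exist an integer $d_1$, a bounded Borel kernel $\sigma(x,y)$ satisfying \eqref{nd}, and a positive initial density in the Schwartz class, with the following properties.
\begin{itemize}
\item[$(i)$] For every $y$, the function $\sigma(\cdot,y)$ is a trigonometric polynomial.
\item[$(ii)$] The solution is weakly unique on $[0,1]$. The law $\mu_t$ has a bounded density for $t<1$, while $\mu_1$ is singular with respect to Lebesgue measure.
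\item[$(iii)$] There are two weak solutions on $[0,2]$ whose marginal laws differ at times arbitrarily close to $1$.
\end{itemize}
Given $\varepsilon_0>0$, one can also arrange that $2\le|\Sigma[x,\mu_t]|^2\le2+\varepsilon_0$ along both solutions, for all $x$ and all $t\ne1$.
\end{theorem}

\begin{remark}
The example extends to every dimension. If $\sigma=(\sigma_1,\dots,\sigma_{d_1})$, take the matrix $(\sigma_1(x_1,y_1)I,\dots,\sigma_{d_1}(x_1,y_1)I)$. The diffusion is isotropic, and the first coordinate solves the one-dimensional equation.
\end{remark}

\begin{remark}
Our kernel has the form $\sqrt2\,(1,\kappa(x,y))$ with a vector-valued $\kappa$, and $d_1$ is large; rectangular diffusion matrices are part of the setting of \cite{MV}. We do not know whether there is an example with $d_1=1$, or with a kernel depending only on $x-y$. Nor do we determine how the associated particle system behaves after time $1$.
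\end{remark}

We now set up the construction. The singular time is moved to $t=0$, and the index $\iota\in\{0,1\}$ labels the two solutions. It is omitted when no confusion can arise.

\medskip\noindent
{\bf The model cascade.} Let $h(s)=(1-|2|s|-3|)_+$, which is supported in $1\le|s|\le2$. Put $h^1=h$, $h^0=h\mathbf 1_{s<0}$, and
\[
M^\iota(s)=\int_{-\infty}^se^{r-s}h^\iota(r)^2dr,\qquad \omega=M^\iota(0)>0,\qquad Y^\iota(s)=\frac{M^\iota(s)-M^\iota(4s)}{\omega}.
\]
Our solutions will satisfy $\E\cos(2^jX_t)\approx\varepsilon M^\iota(4^jt)$ for all $j\ge1$. The function $M^\iota$ vanishes for $s\le-2$, equals $\omega e^{-s}$ for $|s|\le1$, and tends to zero at $+\infty$. Moreover $M^1(s)>M^0(s)$ exactly when $s>1$, and $M^1(2)-M^0(2)\ge\omega$. For $|s|\le1/4$ we have $Y^\iota(s)=e^{-s}-e^{-4s}$, and the derivative of this function is at least $1/2$ there.

Consider the sequence $\gamma^\iota(s)=(Y^\iota(4^is))_{i\in\mathbb Z}$. It determines $s$, because $4^{-i}Y^\iota(4^is)\to3s$ as $i\to-\infty$. For $s>0$ it also determines $\iota$, as one sees from the coordinate with $1/4<4^is\le1$. It vanishes at $s=0$ and tends to $0$ coordinatewise as $|s|\to\infty$. Hence the sets
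\[
\Gamma_1=\{\gamma^1(s):1\le|s|\le2\},\qquad \Gamma_0=\{\gamma^1(s):|s|\ge3\}\cup\{\gamma^0(s):s\ge0\}
\]
are disjoint and compact in the product topology. So their projections to the coordinates $|i|\le K$ are disjoint for some $K\ge2$. From now on $\gamma^\iota$, $\Gamma_0$, $\Gamma_1$ denote these projections. Fix $\eta>0$ and a Lipschitz function $\chi:\R^{2K+1}\to[0,1]$ which equals $1$ on the $\eta$-neighbourhood of $\Gamma_1$ and $0$ on the $\eta$-neighbourhood of $\Gamma_0$. Put
\[
j_0=K+1,\qquad \tau=3\cdot4^{-j_0}.
\]
Note that $h(4^it)=0$ for $|t|\le\tau$ and $i<j_0$, and that $M^\iota(-4^i\tau)=0$ for $i\ge j_0$.

We use two weights,
\[
E(s)=\big(1+\big|\log_4|s|\big|\big)^{-2/3},\qquad v(s)=\big(1+\log_4^+|s|\big)^{-4/3},
\]
with $E(0)=0$. We have $E^2\le v$, with equality for $|s|\ge1$, and $|s|\le CE(s)^2$ for $|s|\le1$. Also $\sum_jE(4^jt)^2\le C$ uniformly in $t$. Since $v(r)\le C(1+|s-r|)v(s)$,
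\begin{equation}\label{vv}
\int_{-\infty}^s\lambda e^{-\lambda(s-r)}v(r)\,dr\le Cv(s),\qquad\lambda\ge1.
\end{equation}

The next lemma says that a slightly perturbed cascade can serve as its own clock.

\begin{lemma}\label{clock}
There are $\delta\in(0,\omega/100]$, $C_0$ and $D$ with the following property. Suppose that functions $m_i^\iota$, $i\ge1$, on $[-\tau,\tau]$ satisfy $m^0_i=m^1_i$ on $[-\tau,0]$ and
\[
(m_i^\iota)'=4^i\big((\xi_i^\iota)^2-m_i^\iota+e_i^\iota\big),\qquad m_i^\iota(-\tau)=M^\iota(-4^i\tau),
\]
where $|\xi_i^\iota(t)-h^\iota(4^it)|\le\delta E(4^it)$ and $|e_i^\iota(t)|\le\delta v(4^it)$. For $j\ge j_0$ put
\begin{equation}\label{reg}
y^{j,\iota}(t)=\left(\frac{m^\iota_{j+i}(t)}{m_{j+i}(0)}-\frac{m^\iota_{j+i+1}(t)}{m_{j+i+1}(0)}\right)_{|i|\le K}.
\end{equation}
Then:
\begin{itemize}
\item[$(a)$] $|m_i^\iota(t)-M^\iota(4^it)|\le4\delta$ and $|m_i^\iota(t)|\le C_0v(4^it)$;
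\item[$(b)$] $|y^{j,\iota}(t)|\le C_0E(4^jt)$ and $|(y^{j,\iota})'|\le C_04^j$;
\item[$(c)$] there are polynomials $P_j$ of degree at most $D$, without constant term and the same for both $\iota$, such that
\[
|P_j(y^{j,\iota}(t))-h^\iota(4^jt)|\le\tfrac\delta4E(4^jt).
\]
Their coefficients are bounded uniformly in $j$ and in the data. They depend continuously on the functions $m_i^\iota$ in the topology of uniform convergence.
\end{itemize}
\end{lemma}

\begin{proof}
Variation of constants and \eqref{vv} give $(a)$. In particular $m_i(0)\in[\omega/2,2\omega]$. By the equation, as a function of $s=4^jt$ the vector $y^{j,\iota}$ is within $C\delta$ of $\gamma^\iota(s)$, and so is its derivative. It vanishes at $s=0$. Thus $(b)$ follows from the Lipschitz bound for $|s|\le1$ and from $(a)$ for $|s|\ge1$.

Take $\delta$ so small that $|y^{j,\iota}-\gamma^\iota|<\eta$, and that the coordinate $i=-2$ of $y^{j,1}$ has $s$-derivative at least $1/64$ on $|s|\le3$. Let $\theta_j$ be the inverse of this function of $s\in[-3,3]$, extended by the constants $\pm3$. Put
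\[
F_j(y)=\chi(y)\,h(\theta_j(y_{-2})).
\]
By the choice of $\chi$, we have $F_j(y^{j,\iota}(t))=h^\iota(4^jt)$ for both $\iota$ and all $t$.

The functions $F_j/|y|^2$ are uniformly bounded and uniformly Lipschitz, because $\chi$ vanishes near $0\in\Gamma_0$. Their Bernstein polynomials $G_j$ of some fixed degree therefore approximate them within $\delta/(4C_0^2)$ on the cube $[-C_0,C_0]^{2K+1}$. Put $P_j=|y|^2G_j$. The estimate in $(c)$ follows from $(b)$. The inverse $\theta_j$, and hence $P_j$, depends continuously on the data.
\end{proof}

\noindent
{\bf Polynomials by repeated squaring.} By the identity $4uw=(u+w)^2-(u-w)^2$ and induction on the degree, there are polynomials $U_1,\dots,U_p$ on $\R^{2K+1}$ and linear forms $\Lambda_k$ such that
\[
U_k=\Lambda_k(y,U_1^2,\dots,U_{k-1}^2),\qquad1\le k\le p,
\]
and every polynomial of degree at most $D$ without constant term equals $\Lambda(y,U_1^2,\dots,U_p^2)$ for some linear form $\Lambda$. We choose $\Lambda$ to depend linearly on the polynomial. Fix $A$ such that $|U_k(y)|\le A|y|/C_0$ for $|y|\le C_0$ and all $k$.

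Three parameters remain: a large integer $q$, a small $\varepsilon>0$, and a large integer $\ell\ge1/\varepsilon$. They will be chosen in this order. Below, $C$ depends only on the objects already fixed. The constants $C_q,c_q$ may also depend on $q$, and $C_\varepsilon,c_\varepsilon$ on $q$ and $\varepsilon$. None of them depends on $\ell$.

\medskip\noindent
{\bf Frequencies and the initial law.} Let $q_0=1$, and let $q_1,\dots,q_p$ be distinct odd integers in $[q,2q]$. The frequencies $n_{j,k}=2^jq_k$ are all distinct. We use them for $j\ge1$ if $k=0$, and for $j\ge j_0$ if $1\le k\le p$. Put
\[
\bar m_{j,0}=M^\iota(-4^j\tau),\qquad\bar m_{j,k}=U_k\big(\gamma^\iota(-4^j\tau)\big)^2\quad(k\ge1).
\]
These numbers do not depend on $\iota$, and they vanish for $j\ge j_0+K$. Take an even function $0\le\zeta\in C_c^\infty(\R)$ with $\sum_{n\in\mathbb Z}\zeta(x+2\pi n)=1$. Let $X_{-1}$ have the density
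\[
\frac{\zeta(x)}{2\pi}\Big(1+2\varepsilon\sum_{j,k}\bar m_{j,k}\,e^{n_{j,k}^2(1-\tau)}\cos(n_{j,k}x)\Big),
\]
which is non-negative for small $\varepsilon$. On $[-1,-\tau]$ let $X$ move as $\sqrt2$ times a Wiener process. Then $X_{-\tau}$ has a positive even Schwartz density, which is our initial density. We have $\E\cos(n_{j,k}X_{-\tau})=\varepsilon\bar m_{j,k}$, and $\E\cos(nX_{-\tau})=0$ for all other integers $n\ge1$.

\medskip\noindent
{\bf Admissible signals.} Put
\[
\bar E(s)=E(s)\Big(1+\big(\big|\log_4|s|\big|-3\ell\big)_+\Big)^{-3}.
\]
Let $\cal X$ be the set of families $\xi=(\xi^\iota_{j,k})$, $j\ge j_0$, $0\le k\le p$, of continuous functions on $0<|t|\le\tau$ such that $\xi^0=\xi^1$ for $t<0$ and
\begin{equation}\label{adm}
|\xi^\iota_{j,0}(t)-h^\iota(4^jt)|\le\delta\bar E(4^jt),\qquad|\xi^\iota_{j,k}(t)|\le(A+1)\bar E(4^jt)\quad(k\ge1).
\end{equation}
We set $\xi_{j,0}=0$ for $j<j_0$. Let $L=8\ell$. For $\xi\in\cal X$ define a vector $z$, with components indexed by $c\in\mathbb Z/L\mathbb Z$ and $0\le k\le p$, and a coefficient $a$:
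\begin{equation}\label{zz}
z_{c,k}(t,x)=2\sqrt\varepsilon\sum_{j\ge j_0,\ j\equiv c}\xi_{j,k}(t)\sin\frac{n_{j,k}x}2,\qquad a=1+|z|^2.
\end{equation}
Put $a=1$ for $t<-\tau$ and for $t=0$. Let $X$ be a weak solution of the It\^o equation with generator $a(t,x)\partial_x^2$ on $[-1,\tau]$. Its marginal laws $\mu_t$ are uniquely determined; see Lemmas \ref{lin} and \ref{kry}. They are even, and for $t\le0$ they do not depend on $\iota$. Put
\[
\hat\mu_t(n)=\E\cos(nX_t),\qquad m_{j,k}(t)=\varepsilon^{-1}\hat\mu_t(n_{j,k}),\qquad m_j=m_{j,0}.
\]

\begin{Proposition}\label{pro}
Let $\varepsilon$ be small enough, depending on $q$, and let $\ell\ge1/\varepsilon$. For every $\xi\in\cal X$ and both $\iota$ we have $1\le a\le1+C\varepsilon\le2$, and the following holds on $[-\tau,\tau]$.
\begin{itemize}
\item[$(a)$] The modes satisfy
\begin{equation}\label{ode}
m_{j,k}'=n_{j,k}^2\big(\xi_{j,k}^2-m_{j,k}+e_{j,k}\big),\qquad|e_{j,k}(t)|\le C_q\varepsilon\,v(4^jt).
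\end{equation}
\item[$(b)$] For every finite non-empty set $I$ of positive integers and every $\lambda>0$,
\[
\P\Big(\Big|\sum_{i\in I}\big(\cos(2^iX_t)-\varepsilon m_i(t)\big)\Big|>C_q\varepsilon^2|I|+C_q+\lambda\Big)\le2\exp\Big(-\frac{\lambda^2}{C_q|I|}\Big).
\]
\item[$(c)$] For each $t_1<0$, the laws $\mu_t$, $-\tau\le t\le t_1$, have uniformly bounded densities.
\end{itemize}
\end{Proposition}

\subsection{Proof of Proposition \ref{pro}}
{\bf 1.} Write $E_j=E(4^jt)$ and $\bar E_j=\bar E(4^jt)$, so that $|\xi_{j,k}|\le C\bar E_j$. Expanding the square in \eqref{zz} gives $a=a^0+g$, where
\begin{align*}
a^0&=1+2\varepsilon\sum_{j,k}\xi_{j,k}^2\big(1-\cos(n_{j,k}x)\big),\\
g&=8\varepsilon\sum_{j,k}\ \sum_{j'<j,\ j'\equiv j}\xi_{j,k}\xi_{j',k}\sin\frac{n_{j,k}x}2\sin\frac{n_{j',k}x}2.
\end{align*}
We claim that
\[
\bar E_j\sum_{j'\ne j,\ j'\equiv j}\bar E_{j'}\le C\ell^{-1}E_j^2.
\]
Let $u=|\log_4|4^jt||$. If $u<4\ell$, the corresponding number is at least $4\ell$ for every other $j'\equiv j$. The sum is then at most $C\ell^{-3}$, while $E_j^2\ge(1+4\ell)^{-4/3}$. If $u\ge4\ell$, the sum is at most $C$ and $\bar E_j\le Cu^{-3}E_j$. The claim follows in both cases.

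The terms of $g$ with given $(j,k)$ have frequencies between $n_{j,k}/4$ and $n_{j,k}$. Since $1/\ell\le\varepsilon$, we obtain $|g|\le C\varepsilon^2$ and $a-1=\varepsilon\sum_{r\ge0}\alpha_r(t)\cos(rx)$, where
\begin{equation}\label{al}
\sum_r|\alpha_r|\le C,\qquad\sum_{n/2\le r\le2n}|\alpha_r|\le C_qv(n^2t),\qquad|\alpha_{n_{j,k}}+2\xi_{j,k}^2|\le C_q\varepsilon v(4^jt).
\end{equation}
In particular $a\le1+C\varepsilon$.

\medskip\noindent
{\bf 2.} By It\^o's formula, for $n\ge1$,
\begin{equation}\label{four}
\frac d{dt}\hat\mu_t(n)=-n^2\Big(\hat\mu_t(n)+\frac\varepsilon2\alpha_n+Q_t(n)\Big),
\end{equation}
where
\[
Q_t(n)=\frac\varepsilon2\sum_r\alpha_r\hat\mu_t(n+r)+\frac\varepsilon2\sum_{r\ne n}\alpha_r\hat\mu_t(|n-r|).
\]
For $0<\vartheta\le1$ let $N_\vartheta$ be the supremum of $|\hat\mu_t(n)|/(v(n^2t)+\vartheta)$ over $n\ge1$ and $|t|\le\tau$. It is finite. If $r\notin[n/2,2n]$, then $|n-r|\ge n/2$, and so $v((n\pm r)^2t)\le Cv(n^2t)$. For $r\in[n/2,2n]$ we use the second bound in \eqref{al}. Hence
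\[
|Q_t(n)|\le C_q\varepsilon N_\vartheta\,\big(v(n^2t)+\vartheta\big).
\]
Only finitely many of the numbers $\hat\mu_{-\tau}(n)$, $n\ge1$, are non-zero, and they are $O(\varepsilon)$. Variation of constants in \eqref{four} and the bound \eqref{vv} therefore give $N_\vartheta\le C_q\varepsilon+C_q\varepsilon N_\vartheta$. For small $\varepsilon$ we get $N_\vartheta\le C_q\varepsilon$. Letting $\vartheta\to0$, we find $|Q_t(n)|\le C_q\varepsilon^2v(n^2t)$. Together with the last bound in \eqref{al}, this proves $(a)$.

\medskip\noindent
{\bf 3.} Fix $t$ and $n=2^i$. For $-1\le s\le t$ put
\[
\varphi_0(s,x)=e^{-n^2(t-s)}\cos(nx),\qquad\varphi_1(s,\cdot)=\int_s^te^{(u-s)\partial_x^2}\big[(a^0(u,\cdot)-1)\,\partial_x^2\varphi_0(u,\cdot)\big]du,
\]
where $a^0=1$ and $g=0$ before time $-\tau$. The function $\varphi=\varphi_0+\varphi_1$ satisfies $\varphi(t,x)=\cos(nx)$ and
\begin{equation}\label{corr}
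(\partial_s+a\partial_x^2)\varphi=g\,\partial_x^2\varphi_0+(a-1)\,\partial_x^2\varphi_1.
\end{equation}
The bracket in the definition of $\varphi_1$ is a cosine series. The absolute values of its coefficients add up to at most $C\varepsilon n^2e^{-n^2(t-u)}$, and its frequencies are $n$ and $|n\pm n_{j,k}|$. Each frequency is either $0$ or at least $n/(4q)$, since a non-zero difference $2^i-2^jq_k$ is a multiple of $\min(2^i,2^j)$.

Because $\int_0^\infty r^2e^{-r^2u}du=1$, we get $\int_{-1}^t\sup_x|\partial_x^2\varphi_1|\,ds\le C\varepsilon$. Thus the time integral of the right side of \eqref{corr}, along any path, is at most $C\varepsilon^2$. Next, for $r\ge n/(4q)$ we have $re^{-r^2u}\le u^{-1/2}e^{-c_qn^2u}$. This gives
\begin{equation}\label{grad}
|\partial_x\varphi(s,x)|\le C_qn\,e^{-c_qn^2(t-s)}.
\end{equation}
The same bounds justify applying It\^o's formula to $\varphi(s,X_s)$ term by term. Since $\varphi(-1,\cdot)$ is periodic and $t+1\ge1/2$, its oscillation is at most $C_qne^{-c_qn^2}$ by \eqref{grad}. Subtracting expectations, we obtain
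\[
\Big|\cos(nX_t)-\hat\mu_t(n)-\int_{-1}^t\partial_x\varphi(s,X_s)\,dX_s\Big|\le C\varepsilon^2+C_qne^{-c_qn^2}.
\]
Sum this over $n=2^i$, $i\in I$. By \eqref{grad}, the sum of the stochastic integrals has quadratic variation at most
\[
C_q\sum_{i,i'\in I}\frac{2^{i+i'}}{4^i+4^{i'}}\le C_q|I|.
\]
The exponential martingale inequality gives $(b)$.

\medskip\noindent
{\bf 4.} Let $J\subset[-\tau,0)$ be a compact interval on which $|t|$ varies by a factor of at most $4$. The weights $E_j$ vary by a bounded factor on $J$, so $\sum_r\sup_J|\alpha_r|\le C$.

Write \eqref{four} on $J$ in integral form, for the even sequence $f=(\hat\mu_t(n))_{n\in\mathbb Z}$, as $f=f_0+{\cal T}f$. Here $f_0$ is the heat evolution of the data at the left end of $J$. The linear operator $\cal T$ has norm at most $C\varepsilon$, both for the norm $\sup_n\sup_J|f|$ and for the norm $\sum_n\sup_J|f|$. So the unique bounded solution is given by the Neumann series, and it has a finite second norm whenever $f_0$ does.

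Starting from $t=-\tau$ and using finitely many such intervals, we get $\sum_n\sup_{t\le t_1}|\hat\mu_t(n)|<\infty$. The law of $X_t$ modulo $2\pi$ is even, so it has a density bounded uniformly in $t\le t_1$. The same is then true of $\mu_t$. This proves $(c)$. \qed

\subsection{Proof of Theorem \ref{thm1}}
We take $\varepsilon$ so small that, in \eqref{ode},
\begin{equation}\label{esm}
|e_{j,k}(t)|\le\delta q^{-2}v(4^jt).
\end{equation}
Then Lemma \ref{clock} applies to the modes $m_i$ for every $\xi\in\cal X$. By \eqref{ode} and \eqref{vv}, we also have
\begin{equation}\label{mv}
|m_{j,k}(t)|\le Cv(4^jt).
\end{equation}

\noindent
{\bf 1.} We first recover the current scale $j(t)=-\log_4|t|$ from one sample. For $l\ge1$ put
\[
S_l(y)=\sum_{i=1}^l\Big(\cos(2^iy)-\frac{\varepsilon\omega}2\Big).
\]
By Lemma \ref{clock}$(a)$, we have $m_i(t)\ge0.7\omega$ for $i\le j(t)-1$ and $m_i(t)\le0.3\omega$ for $i\ge j(t)+C$. Let $t\ne0$ and $l_t=\lfloor j(t)\rfloor$. Apply Proposition \ref{pro}$(b)$ to the block $I$ of indices between $l$ and $l_t$, with $\lambda=\varepsilon\omega|I|/20$. If $\varepsilon$ is small enough, this gives
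\begin{equation}\label{ld}
\mu_t\Big(S_l-S_{l_t}>C_q-\frac{\varepsilon\omega}{10}|l-l_t|\Big)\le2e^{-c_q\varepsilon^2|l-l_t|}.
\end{equation}
In particular $S_l\to-\infty$ $\mu_t$-almost everywhere. At points $y$ where $S_l(y)\to-\infty$, define
\[
\pi_l=\frac{(1+S_l-\max_iS_i)_+}{\sum_{l'}(1+S_{l'}-\max_iS_i)_+},
\]
and put $\pi_l=0$ at all other points. For each $y$, only finitely many $\pi_l(y)$ are non-zero. By \eqref{ld},
\begin{equation}\label{pi}
\sum_l\pi_l=1\quad\mu_t\text{-a.e.},\qquad\int\pi_l\,d\mu_t\le C_\varepsilon e^{-c_\varepsilon|l-j(t)|}.
\end{equation}
If all indices in the definition of $\pi_l$ are restricted to $\{1,\dots,n\}$, we get continuous functions $\pi_l^{(n)}$ of $y$; put $\pi_l^{(n)}=0$ for $l>n$. Again by \eqref{ld},
\begin{equation}\label{trunc}
\mu_t\big(\pi^{(n)}\ne\pi\big)\le C_\varepsilon e^{-c_\varepsilon(n-j(t))},\qquad n\ge j(t).
\end{equation}
All these bounds are uniform over $\xi\in\cal X$.

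Let $\psi(u)=\min(1,(2-|u|)_+)$, and put
\[
D_j(y)=\sum_l\pi_l(y)\,\psi\Big(\frac{l-j}\ell\Big),\qquad\psi_j(t)=\psi\Big(\frac{j(t)-j}\ell\Big).
\]
Since $L>4\ell$,
\begin{equation}\label{part}
\sum_{j\equiv c}D_j(y)\le1\qquad\text{for all $y$ and $c$.}
\end{equation}
The difference $|\psi((l-j)/\ell)-\psi_j(t)|$ is at most $|l-j(t)|/\ell$. It vanishes unless $|l-j(t)|\ge|j-j(t)|-2\ell$. Hence \eqref{pi} yields
\begin{equation}\label{det}
\int|D_j-\psi_j(t)|\,d\mu_t\le\frac{C_\varepsilon}\ell\,e^{-c_\varepsilon(|j-j(t)|-2\ell)_+}\le C_\varepsilon\ell^{-1/3}\bar E(4^jt).
\end{equation}
Thus, for large $\ell$, the function $D_j$ is almost constant under $\mu_t$.

\medskip\noindent
{\bf 2.} To each $\xi\in\cal X$ we now attach a kernel. Let $y^j$ and $P_j$ be given by Lemma \ref{clock}. Let $\Lambda_{j,0}$ be the linear form with $P_j=\Lambda_{j,0}(y,U_1^2,\dots,U_p^2)$, and put $\Lambda_{j,k}=\Lambda_k$ for $k\ge1$. Define
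\[
\tilde m_{j,k}(t)=m_{j,k}(t)-\frac{m_{j,k}(0)}{m_j(0)}\,m_j(t)\quad(k\ge1),\qquad u_{j,k}=\Lambda_{j,k}(y^j,\tilde m_{j,1},\dots,\tilde m_{j,p}).
\]
For $k\ge1$, the function $u_{j,k}$ involves only those $\tilde m_{j,k'}$ with $k'<k$.

Each $u_{j,k}$ is a linear combination of finitely many modes, with bounded coefficients which depend neither on $t$ nor on $\iota$. So
\[
u^\iota_{j,k}(t)=\int f_{j,k}\,d\mu^\iota_t,\qquad|f_{j,k}|\le C/\varepsilon,
\]
where $f_{j,k}$ is a trigonometric polynomial whose set of frequencies does not depend on $\xi$. Put
\begin{equation}\label{ker}
\kappa_{c,k}(x,y)=2\sqrt\varepsilon\sum_{j\ge j_0,\ j\equiv c}D_j(y)f_{j,k}(y)\sin\frac{n_{j,k}x}2,\qquad\sigma=\sqrt2\,(1,\kappa).
\end{equation}
This kernel is Borel, and it is bounded by \eqref{part}. For each $y$ the sum is finite. Condition \eqref{nd} holds with $\nu=2$, and $d_1=1+L(p+1)$.

Define
\[
R^\iota_{j,k}(t)=\int D_jf_{j,k}\,d\mu^\iota_t.
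\]
Comparing \eqref{ker} with \eqref{zz}, we see that if $R=\xi$, then
\begin{equation}\label{goal}
\int\kappa(x,y)\,\mu^\iota_t(dy)=z^\iota(t,x),\qquad0<|t|\le\tau,\quad\iota=0,1.
\end{equation}
By \eqref{det}, we can choose $\ell\ge\max(1/\varepsilon,q^3)$ so large that, for all $\xi\in\cal X$,
\begin{equation}\label{read}
|R_{j,k}(t)-\psi_j(t)u_{j,k}(t)|\le q^{-2}\bar E(4^jt).
\end{equation}

\medskip\noindent
{\bf 3.} Let $\Phi(\xi)$ be obtained by projecting each value $R^\iota_{j,k}(t)$ onto the interval which \eqref{adm} allows for $\xi^\iota_{j,k}(t)$. Give $\cal X$ the topology in which each component converges locally uniformly on $0<|t|\le\tau$. It is a non-empty closed convex subset of a Fr\'echet space.

Let $R^{(n)}$ be defined like $R$, with $\pi^{(n)}$ in place of $\pi$. By \eqref{trunc}, $R^{(n)}_{j,k}\to R_{j,k}$ locally uniformly in $t\ne0$, uniformly in $\xi$. The function $R^{(n)}_{j,k}$ is the integral against $\mu_t$ of a continuous periodic function taken from a fixed compact family. Since $\E|X_t-X_s|^2\le4|t-s|$, the functions $R_{j,k}$ are locally equicontinuous, uniformly in $\xi$. So $\Phi$ maps $\cal X$ into a compact subset of $\cal X$.

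If a sequence converges in $\cal X$, the coefficients $a$ converge pointwise and boundedly, because $\sum_j\bar E(4^jt)<\infty$. By Lemma \ref{lin}, the laws $\mu_t$ then converge weakly, uniformly in $t$. So do the modes, and hence the polynomials $f_{j,k}$ and the functions $R^{(n)}_{j,k}$ converge. Thus $\Phi$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point $\xi$, which we consider from now on.

\medskip\noindent
{\bf 4.} We show that the projections do nothing at the fixed point, provided $q$ is large. Fix $j\ge j_0$ and $\iota$. Use the time $s=4^jt$, and write $y=y^j$, $E=E(s)$. Recall that $\psi_j\ne0$ implies $\bar E=E$, and that $\psi_j\ne1$ implies $E\le\ell^{-2/3}\le q^{-2}$. We prove by induction on $k=1,\dots,p$ that
\begin{equation}\label{ind}
\xi_{j,k}=R_{j,k},\qquad|\tilde m_{j,k}-U_k(y)^2|\le C\min(q^{-2},E^2).
\end{equation}
Note that $\min(q^{-2},E^2)\le E/q$.

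Suppose that \eqref{ind} holds for all smaller indices; for $k=1$ there is nothing to suppose. Then
\[
|u_{j,k}-U_k(y)|\le C\min(q^{-2},E^2),
\]
while $|U_k(y)|\le AE$ by Lemma \ref{clock}$(b)$. By \eqref{read},
\[
|R_{j,k}|\le(A+C/q+q^{-2})\bar E\le(A+1)\bar E.
\]
Hence $\xi_{j,k}=R_{j,k}$. It also follows that $|\xi_{j,k}-U_k(y)|\le Cq^{-2}$ at all times.

In the time $s$, equation \eqref{ode} reads
\begin{equation}\label{fast}
\frac{dm_{j,k}}{ds}=q_k^2\big(U_k(y)^2-m_{j,k}+O(q^{-2})\big),
\end{equation}
and $U_k(y)^2$ is Lipschitz in $s$ with a constant $C$.

We check the initial value. For $i<j_0$ we have $\xi_{i,0}=0=h(4^it)$, so $m_i(0)=\omega+O(q^{-2})$ by \eqref{esm}. For $i\ge j_0$ we have $m_i(-\tau)=0$. Therefore \eqref{reg} gives $y=\gamma^\iota(-4^j\tau)+O(q^{-2})$ at $t=-\tau$. By the choice of $\bar m_{j,k}$, we have $m_{j,k}=U_k(y)^2+O(q^{-2})$ at that time.

Since $q\le q_k\le2q$, equation \eqref{fast} now gives, at all times,
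\[
|m_{j,k}-U_k(y)^2|\le Cq^{-2},\qquad|dm_{j,k}/ds|\le C.
\]
At $s=0$ we have $y=0$, so $|m_{j,k}(0)|\le Cq^{-2}$. Hence $|\tilde m_{j,k}-U_k(y)^2|\le Cq^{-2}$.

The function $\tilde m_{j,k}-U_k(y)^2$ is Lipschitz in $s$ with a constant $C$, and it vanishes at $s=0$. For $|s|\le1$ it is therefore at most $C|s|\le CE^2$ in absolute value. For $|s|\ge1$ the same bound $CE^2$ follows from \eqref{mv}, since $v=E^2$ there. This completes the induction.

Finally, \eqref{ind} and Lemma \ref{clock}$(c)$ give
\[
|u_{j,0}-h^\iota(s)|\le(\delta/4+C/q)E.
\]
As $\psi_j=1$ on the support of $h$, \eqref{read} implies
\[
|R_{j,0}-h^\iota(s)|\le(\delta/4+C/q+q^{-2})\bar E\le\delta\bar E.
\]
So $\xi_{j,0}=R_{j,0}$ as well. The constants $C$ in this step do not depend on $q$, $\varepsilon$ or $\ell$, so $q$ can indeed be fixed first. Thus \eqref{goal} holds.

\medskip\noindent
{\bf 5.} By Lemma \ref{kry}, the It\^o equation $dX_t=\sqrt2\,(1,z^\iota(t,X_t))\,dW_t$ has a weak solution on $[-\tau,\tau]$ with our initial density. By Lemma \ref{lin} its marginal laws are $\mu^\iota_t$. By \eqref{goal} it solves \eqref{e1} with the kernel \eqref{ker}, which is the same for both $\iota$.

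For every $j\ge j_0$, Lemma \ref{clock}$(a)$ gives
\[
m^1_j(2\cdot4^{-j})-m^0_j(2\cdot4^{-j})\ge\omega-8\delta>0.
\]
So the two solutions differ at positive times arbitrarily close to $0$.

For $t_1<0$, the densities on $[-\tau,t_1]$ are uniformly bounded by Proposition \ref{pro}$(c)$, and they have bounded moments of all orders. Theorem \ref{thm2}$(i)$, whose proof is independent of this section, gives weak uniqueness on $[-\tau,t_1]$. By continuity of paths, it holds on $[-\tau,0]$.

At $t=0$ we have $m_i(0)\ge0.7\omega$ for all $i$. Proposition \ref{pro}$(b)$ and the Borel--Cantelli lemma give
\[
\liminf_{l\to\infty}\frac1l\sum_{i\le l}\cos(2^iy)\ge\frac{\varepsilon\omega}2\qquad\text{for $\mu_0$-almost every $y$.}
\]
For Lebesgue almost every $y$ these averages tend to $0$, by ergodicity of the doubling map. So the law at $t=0$ is singular.

It remains to replace $X_t$ by $\tau^{-1/2}X_{\tau(t-1)}$ and $\sigma(x,y)$ by $\sigma(\sqrt\tau x,\sqrt\tau y)$. The last assertion of the theorem follows from $a\le1+C\varepsilon$. \qed

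\section{Weak uniqueness before a singularity}\label{s3}
\subsection{Main result}
We now return to dimension $d\ge1$ and allow a drift. Call the diffusion \emph{isotropic} if $\Sigma\Sigma^*[x,\mu]$ is a multiple of $I$ for all $x$ and $\mu$. This is automatic for $d=1$. In the isotropic case $\Sigma\Sigma^*=2aI$, where
\[
a[x,\mu]=\frac1{2d}\operatorname{tr}\Sigma\Sigma^*[x,\mu]\ge\frac\nu2.
\]
Put $w(x)=(1+|x|^2)^{d/2}$, and write
\[
\|f\|=\|wf\|_{L^2},\qquad\|f\|_-=\|wf\|_{H^{-1}}.
\]
Note that $\|f\|_{L^1}\le C\|f\|$. In this section and in the Appendix, $C$ may depend on the dimension, the time horizon and the bounds for the coefficients.

\begin{Definition}
A solution is regular on $[0,T]$ if $\mu_t$ has a density $\rho_t$ for every $t\le T$, and the family $\{w^2\rho_t^2:t\le T\}$ is uniformly integrable and tight in $L^1(\R^d)$.
\end{Definition}

This is so if $t\mapsto\rho_t$ is continuous in the norm $\|\cdot\|$. It is also so if the densities and their moments of order $2d+1$ are uniformly bounded.

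\begin{theorem}\label{thm2}
Let $b$ and $\sigma$ be bounded Borel kernels, let \eqref{nd} hold, and let the diffusion be isotropic. Suppose that the initial law has a density $\rho_0$ with $\|\rho_0\|<\infty$.
\begin{itemize}
\item[$(i)$] If there is a regular solution on $[0,T]$, then the solution is weakly unique on $[0,T]$ among all weak solutions.
\item[$(ii)$] A regular solution exists on $[0,T]$ for some $T>0$.
\end{itemize}
\end{theorem}

So uniqueness holds up to the time $T_*\in(0,\infty]$ at which regularity is first lost. In Theorem \ref{thm1} we have $T_*=1$, and uniqueness fails on every longer interval.

\subsection{Proof of Theorem \ref{thm2}}
{\bf 1.} Let $\rho$ be the flow of densities of the regular solution, and let $\rho'$ be the marginal flow of any other weak solution. Both solve linear equations of the form \eqref{fp} below. By Lemma \ref{lin}, the difference $f=\rho-\rho'$ satisfies $\int_0^T\|f_t\|^2dt<\infty$.

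Let $k=(b,\sigma)$ and $(kf)(x)=\int k(x,y)f(y)\,dy$. At a point $x$, the coefficients of the two linear equations differ by at most $C|(kf_t)(x)|$. So Lemma \ref{lin} gives
\begin{equation}\label{ws}
\|f_t\|_-^2+\int_0^t\|f_s\|^2ds\le C_1\int_0^t\|\rho_s\,kf_s\|^2ds.
\end{equation}
Take uniformly bounded kernels $k_n\in C_c^\infty(\R^{2d})$ converging to $k$ almost everywhere. By the Cauchy--Schwarz inequality,
\[
\|\rho_s\,(k-k_n)f\|^2\le\|f\|^2\iint w(x)^2\rho_s(x)^2\,|k-k_n|^2(x,y)\,w(y)^{-2}\,dx\,dy.
\]
By regularity and Egorov's theorem, the double integral tends to $0$ uniformly in $s\le T$. Fix $n$ such that it is at most $1/(4C_1)$. Since $k_n$ is smooth, $\sup_x|k_nf|\le C_n\|f\|_-$. Also $\sup_s\|\rho_s\|<\infty$. Now \eqref{ws} gives
\[
\|f_t\|_-^2\le C_n'\int_0^t\|f_s\|_-^2ds,
\]
so $f=0$.

Thus both processes solve the same It\^o equation. Let $G$ be a bounded non-negative function of the positions at finitely many times up to $s$. For either process, the measures $\E[G;X_t\in\cdot\,]$, $t\ge s$, solve \eqref{fp}, and their value at time $s$ is dominated by a multiple of $\rho_s$. By Lemma \ref{lin} and induction on the number of times, the finite-dimensional distributions coincide. This proves $(i)$.

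\medskip\noindent
{\bf 2.} Let ${\cal D}=\{f:wf\in L^2\}$ and ${\cal Y}=\{f:wf\in H^{-2}\}$. The expressions $a[x,f]$ and $B[x,f]$ make sense for signed $f\in\cal D$, and they are continuous polynomial maps from $\cal D$ to $L^\infty$. So
\[
F(f)=\Delta\big(a[\cdot,f]f\big)-\dv\big(B[\cdot,f]f\big)
\]
is a smooth map from $\cal D$ to $\cal Y$. The set ${\cal O}=\{f\in{\cal D}:\operatorname{ess\,inf}a[\cdot,f]>\nu/4\}$ is open and contains $\rho_0$.

Fix $f\in\cal O$, and write $a=a[\cdot,f]$, $\beta=B[\cdot,f]$. Then $F'(f)={\cal A}+{\cal K}$, where ${\cal A}u=\Delta(au)-\dv(\beta u)$. The operator $\cal K$ is obtained by applying $\Delta$ and $\dv$ to operators $u\mapsto f(x)\int\tilde k(x,y)u(y)\,dy$ with bounded kernels $\tilde k$. These operators are Hilbert--Schmidt on $\cal D$, so ${\cal K}:{\cal D}\to\cal Y$ is compact.

After conjugation by $w$, the operator $\cal A$ is the adjoint of
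\[
{\cal A}_0=a\Delta+\beta_1\cdot\nabla+\beta_0:H^2\to L^2,
\]
with bounded $\beta_1$ and $\beta_0$. The operator $a\Delta$ with domain $H^2$ is self-adjoint and non-positive in $L^2(dx/a)$, and the other terms are of lower order. Hence, for large $\operatorname{Re}\lambda$, the map $\lambda-{\cal A}_0:H^2\to L^2$ is invertible, with a uniformly bounded inverse. By duality, so is $\lambda-{\cal A}:{\cal D}\to\cal Y$. Writing $\lambda u=(\lambda-{\cal A})u+{\cal A}u$, we get
\begin{equation}\label{res}
|\lambda|\,\|u\|_{\cal Y}+\|u\|_{\cal D}\le C\|(\lambda-{\cal A})u\|_{\cal Y}.
\end{equation}
Since $\cal K$ is compact and $\cal D$ is reflexive, for every $\vartheta>0$ we have $\|{\cal K}u\|_{\cal Y}\le\vartheta\|u\|_{\cal D}+C_\vartheta\|u\|_{\cal Y}$. Therefore invertibility and \eqref{res} persist for $F'(f)$ when $\operatorname{Re}\lambda$ is large enough.

Lemma \ref{lun} now gives $\rho\in C([0,T];{\cal O})$ with $\partial_t\rho=F(\rho)$ and initial value $\rho_0$. This function solves the linear equation \eqref{fp} with the coefficients $a[\cdot,\rho_t]$ and $B[\cdot,\rho_t]$. By Lemmas \ref{kry} and \ref{lin}, it is the marginal flow of a diffusion with these coefficients. In particular, it consists of probability densities. By the same two lemmas, the It\^o equation with the coefficients $B[x,\rho_t]$ and $\Sigma[x,\rho_t]$ has a weak solution with marginal flow $\rho$. This is a regular solution of \eqref{e1}, which proves $(ii)$. \qed

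\begin{remark}
If $b$ and $\sigma$ are uniformly Lipschitz in $y$, then $\sup_x|kf|\le C\|f\|_-$. Since $\int_0^T\|\rho_t\|^2dt<\infty$ for every weak solution, \eqref{ws} and Gronwall's lemma show that the marginal flow is unique for all time, however rough the kernels are in $x$. So the irregularity in $y$ of the kernel in Theorem \ref{thm1} cannot be dispensed with.
\end{remark}

\section{Appendix}
The first lemma is a weighted form of the duality estimate of Pierre and Schmitt \cite{PS}. It concerns the equation
\begin{equation}\label{fp}
\partial_t\rho=\Delta(a\rho)-\dv(\beta\rho)\qquad\text{on }[0,T]\times\R^d,
\end{equation}
where $a(t,x)\ge\lambda_0>0$ is a scalar function, and $a$, $\beta$ are bounded and Borel.

\begin{lemma}\label{lin}
Let $\|\rho_0\|<\infty$. Every weakly continuous solution of \eqref{fp} in finite non-negative measures, with initial density $\rho_0$, satisfies $\int_0^T\|\rho_t\|^2dt<\infty$.

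If $\rho$ and $\rho'$ are possibly signed solutions with this integrability, with the same initial value and with coefficients $(a,\beta)$ and $(a',\beta')$, then for $t\le T$
\[
\|\rho_t-\rho'_t\|_-^2+\int_0^t\|\rho_s-\rho'_s\|^2ds\le C\int_0^t\big\|(|a-a'|+|\beta-\beta'|)\rho_s\big\|^2ds.
\]
\end{lemma}

\begin{proof}
Let $\tilde w$ be a positive weight with $|\nabla\tilde w|+|\nabla^2\tilde w|\le C\tilde w$. Then $u=\tilde w\rho$ solves
\begin{equation}\label{ueq}
\partial_tu=\Delta(au+f_2)+\dv(\beta_1u+f_1)+\beta_0u+f_0
\end{equation}
with bounded $\beta_1,\beta_0$ and with $f_0=f_1=f_2=0$. For a square integrable solution of \eqref{ueq} with square integrable $f_i$, pairing with $(1-\Delta)^{-1}u$ gives
\begin{equation}\label{en}
\frac d{dt}\|u\|_{H^{-1}}^2+\lambda_0\|u\|_{L^2}^2\le C\Big(\|u\|_{H^{-1}}^2+\sum_i\|f_i\|_{L^2}^2\Big).
\end{equation}

For the first assertion, take the bounded weight $\tilde w=w/(1+w/R)$, and convolve the finite non-negative measure $u$ with a Gaussian kernel. The result is square integrable and solves an equation of the same form. Its coefficients are weighted averages of the old ones, so they obey the same bounds. Apply \eqref{en}, let the variance of the kernel tend to $0$, and then let $R\to\infty$.

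For the second assertion, $u=w(\rho-\rho')$ solves \eqref{ueq} with $a'$ in place of $a$ and with $|f_i|\le Cw(|a-a'|+|\beta-\beta'|)|\rho|$. Apply \eqref{en} and Gronwall's lemma.
\end{proof}

\begin{lemma}[Krylov]\label{kry}
An It\^o equation with bounded Borel coefficients depending on $(t,x)$, and with a $d\times d_1$ diffusion matrix $\Sigma$ such that $\Sigma\Sigma^*\ge\nu I$ for some $\nu>0$, has a weak solution for every initial law.
\end{lemma}

See \cite[Theorem 2.6.1]{Kry}. The passage from a symmetric square root to a rectangular matrix is carried out in the proof of \cite[Theorem 1]{MV}.

\begin{lemma}[\cite{Lun}, Theorem 8.1.1 and Proposition 2.1.11]\label{lun}
Let ${\cal D}\subset\cal Y$ be Banach spaces, with a dense continuous embedding, and let ${\cal O}\subset\cal D$ be open. Let $F:{\cal O}\to\cal Y$ have a locally Lipschitz Fr\'echet derivative. Suppose that, for each $f\in\cal O$, the operator $\lambda-F'(f):{\cal D}\to\cal Y$ is invertible for all $\lambda$ in some right half-plane, and that there
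\[
|\lambda|\,\|u\|_{\cal Y}+\|u\|_{\cal D}\le C_f\|(\lambda-F'(f))u\|_{\cal Y}.
\]
Then for every $\rho_0\in\cal O$ the equation $\partial_t\rho=F(\rho)$ has a solution in $C([0,T];{\cal O})\cap C^1([0,T];{\cal Y})$ with initial value $\rho_0$, for some $T>0$.
\end{lemma}

\begin{thebibliography}{99}
\bibitem{BNP} M. Bergerhausen, P. Nikolaev, D. J. Pr\"omel, Non-uniqueness for McKean--Vlasov SDEs with H\"older diffusion coefficients, arXiv:2610.15017.
\bibitem{CF} P.-E. Chaudru de Raynal, N. Frikha, Well-posedness for some non-linear diffusion processes and related PDE on the Wasserstein space, arXiv:1811.06904.
\bibitem{DH} C.-S. Deng, X. Huang, Well-posedness for McKean--Vlasov SDEs with distribution dependent stable noises, arXiv:2306.10970.
\bibitem{FK} E. B. Fabes, C. E. Kenig, Examples of singular parabolic measures and singular transition probability densities, Duke Math. J. 48 (1981), 845--856.
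\bibitem{Huang} X. Huang, McKean--Vlasov SDEs with bounded measurable interaction, arXiv:2302.05845.
\bibitem{Kry} N. V. Krylov, Controlled Diffusion Processes, Springer, 1980.
\bibitem{Lun} A. Lunardi, Analytic Semigroups and Optimal Regularity in Parabolic Problems, Birkh\"auser, 1995.
\bibitem{MRS} O. A. Manita, M. S. Romanov, S. V. Shaposhnikov, On uniqueness of solutions to nonlinear Fokker--Planck--Kolmogorov equations, arXiv:1407.8047.
\bibitem{McK} H. P. McKean, A class of Markov processes associated with nonlinear parabolic equations, Proc. Nat. Acad. Sci. USA 56 (1966), 1907--1911.
\bibitem{MV} Yu. S. Mishura, A. Yu. Veretennikov, Existence and uniqueness theorems for solutions of McKean--Vlasov stochastic equations, arXiv:1603.02212.
\bibitem{Moo} C. Mooney, Finite time blowup for parabolic systems in two dimensions, Arch. Ration. Mech. Anal. 223 (2017), 1039--1055.
\bibitem{Nad} N. Nadirashvili, Nonuniqueness in the martingale problem and the Dirichlet problem for uniformly elliptic operators, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 24 (1997), 537--549.
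\bibitem{PS} M. Pierre, D. Schmitt, Blowup in reaction-diffusion systems with dissipation of mass, SIAM Rev. 42 (2000), 93--106.
\bibitem{Sch} M. Scheutzow, Uniqueness and non-uniqueness of solutions of Vlasov--McKean equations, J. Austral. Math. Soc. Ser. A 43 (1987), 246--256.
\bibitem{SV} D. W. Stroock, S. R. S. Varadhan, Multidimensional Diffusion Processes, Springer, 1979.
\bibitem{Sz} A.-S. Sznitman, Topics in propagation of chaos, Lecture Notes in Math. 1464, Springer, 1991, 165--251.
\bibitem{Tao} T. Tao, Finite time blowup for an averaged three-dimensional Navier--Stokes equation, J. Amer. Math. Soc. 29 (2016), 601--674.
\bibitem{Zhao} G. Zhao, On distribution dependent SDEs with singular drifts, arXiv:2003.04829.
\end{thebibliography}

\end{document}
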